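# Schurity and separability of association schemes below the cubic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirasaka, Kim and Ponomarenko proved that a saturated Desarguesian two-valenced scheme is schurian and separable. The best numerical criterion obtained from their method requires degree $n>3ck(k-1)$, where $k$ is the maximal valency and $c$ is the indistinguishing number. We give a criterion that needs neither saturation nor the Desargues condition, allows arbitrary valencies, and saves a power of $k$. In particular, for every $\epsilon>0$, a pseudocyclic scheme with $n\ge C_\epsilon k^{26/9+\epsilon}$ is a separable Frobenius scheme. The best previous exponent was $3$.

## 1. Introduction

Let $\mathcal X=(\Omega,S)$ be an association scheme, not necessarily commutative, of degree $n=|\Omega|$. We use the notation of [HKP]:

- $r(\alpha,\beta)$ is the basis relation containing $(\alpha,\beta)$;
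- $\alpha s=\{\beta:(\alpha,\beta)\in s\}$ and $n_s=|\alpha s|$;
- $c_{xy}^s=|\alpha x\cap\beta y^*|$ for $(\alpha,\beta)\in s$.

The scheme is *schurian* if $\operatorname{Aut}(\mathcal X)$ is transitive on each $s\in S$. It is *separable* if every algebraic isomorphism from $\mathcal X$ to another scheme is induced by a bijection of points. Put

$$k=\max_{s\in S}n_s,\qquad c=\max_{\alpha\ne\beta}|\{\gamma: r(\gamma,\alpha)=r(\gamma,\beta)\}|,\qquad m=\sum_{s:\ n_s<k}n_s .$$

We assume $k\ge2$. For a $\{1,k\}$-valenced scheme, $m$ is the number of thin relations. A pseudocyclic scheme of valency $k$ has $m=1$ and $c=k-1$ [MP, Theorem 3.2]. The scheme of a Frobenius group is pseudocyclic.

### Previous results

The main theorem of [HKP] states that a two-valenced scheme is schurian and separable if it is saturated and Desarguesian. Saturation is guaranteed there when $n$ is at least of order $ck^2$. The known numerical criteria are as follows.

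- A pseudocyclic scheme of rank at least $4(k-1)k^3$ is a separable Frobenius scheme (Muzychuk and Ponomarenko [MP, Theorem 6.4]).
- A pseudo-TI scheme, that is, a $\{1,k\}$-valenced scheme with $c\le km$, is schurian and separable if $n/m>1+6k^2(k-1)$ (Chen and Ponomarenko [CP, Theorem 1.2]).
- Ponomarenko [P, Theorems 4.1 and 5.1] generalized the criterion of [HKP] to coherent configurations and deduced separability whenever $n>3ck(k-1)$.

To my knowledge the last bound is the best known. For pseudocyclic schemes it is cubic in $k$.

### New results

**Theorem 1.** *Let $0<\delta<1/9$ and $0\le\nu<3-15\delta$. There is a constant $C_0=C_0(\delta,\nu)$ such that every association scheme with*

$$n\ \ge\ C_0\max\{c,km\}\,k^{2-\delta}\qquad\text{and}\qquad m\le k^{\nu}$$

*is schurian and separable. Its automorphism group acts regularly on each basis relation of valency $k$.*

The value $\nu=4/3$ is always allowed. For pseudo-TI schemes the first hypothesis reads $n/m\ge C_0k^{3-\delta}$.

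**Corollary 2.** *For every $\epsilon>0$ there is $C_\epsilon$ such that a pseudocyclic scheme of valency $k\ge2$ and degree $n\ge C_\epsilon k^{26/9+\epsilon}$ is separable and is the scheme of a Frobenius group.*

Ponomarenko and Ryabov [PR] call a scheme *proper $G$-pseudofrobenius* if it is algebraically isomorphic to the scheme of a Frobenius group $G$ but is not itself a Frobenius scheme. Let $d(G)$ be the length of a longest chain of subgroups of the kernel that are invariant under a complement. They exclude such schemes for $d(G)\ge4$ and leave the case $d(G)=3$ open. We settle it up to finitely many groups.

**Corollary 3.** *Only finitely many Frobenius groups $G$ with $d(G)=3$ can admit a proper $G$-pseudofrobenius scheme.*

Section 7 gives an infinite family of two-valenced schemes that satisfy the hypotheses of Theorem 1, are not saturated, and violate the inequality of [P].

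Theorem 1 does not contain the theorem of [HKP] in every case, since the latter also applies to some schemes with very large $c$ or $m$. The exponent in Corollary 2 cannot be lowered below $2$, because non-Desarguesian affine planes give non-schurian pseudocyclic schemes with $n=(k+1)^2$. The optimal exponent remains open.

### Method

As in [HKP], we extend partial isomorphisms. We regard them as cliques of a graph on $\Omega\times\Omega'$. For a symmetric pseudocyclic scheme paired with itself, this is the known graph of Latin square type going back to Mathon (see [F]).

Finding cliques from a bound on the common neighbours of nonadjacent vertices is the method of Bruck [B] and Metsch [M], which also stops at a cubic bound. Two further steps take us past it. Section 4 shows that every moderately large clique extends to an isomorphism. Section 5 uses a third-moment estimate to show that such cliques are abundant.

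## 2. The compatibility graph

Fix an algebraic isomorphism from $\mathcal X$ to $\mathcal X'=(\Omega',S')$ and use it to identify $S'$ with $S$. In this section $\theta$ is any number with $\theta\ge\max\{c,km\}$, and $\mu=k\theta$.

The *vertices* are the elements of $\Omega\times\Omega'$. Vertices $a=(\alpha,\alpha')$ and $b=(\beta,\beta')$ are *compatible*, written $a\sim b$, if $r(\alpha,\beta)=r(\alpha',\beta')$. This common relation is the *type* of $(a,b)$. Compatibility is symmetric and reflexive. Its matrix is $A=\sum_sA_s\otimes A'_s$, where $A_s$ and $A'_s$ are the adjacency matrices of the two schemes.

Put $N(a)=\{b:b\sim a\}$ and $N(a,b)=N(a)\cap N(b)$. Then $|N(a)|=\sum_s n_s^2\le kn$. For a vertex set $U$, let $E(U)$ be the number of ordered compatible pairs in $U$, including equal pairs.

A *clique* is a set of pairwise compatible vertices, and is the graph of a partial bijection. A clique of size $n$ is called *full*. The full cliques are exactly the isomorphisms inducing the given algebraic isomorphism.

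For $\gamma\in\Omega$, call $\{\gamma\}\times\Omega'$ the *row* of $\gamma$, and identify it with $\Omega'$. The set $N(a)$ meets this row in the *circle* $\alpha'r(\alpha,\gamma)$, which has at most $k$ points. Let $I_\gamma(a,b)$ be the number of elements of $N(a,b)$ in this row. We write $\xi_+=\max\{\xi,0\}$.

**Lemma 4.**

(a) *If $a\not\sim b$, then $|N(a,b)|\le\mu$.*

(b) *If $a\sim b$ has type $s$, then $I_\gamma(a,b)=|\alpha r(\alpha,\gamma)\cap\beta r(\beta,\gamma)|\ge1$ for all $\gamma$, and $n\le|N(a,b)|\le kn/n_s+\mu$.*

(c) *For every vertex $a$ and vertex set $M$,*
$$\sum_{b\in M}\sum_{\gamma}(I_\gamma(a,b)-1)_+\le\mu|M|+n\theta .$$

(d) *Every eigenvalue of $A$ is at least $-\theta$.*

(e) *A vertex outside a full clique is compatible with at most $c$ of its members.*

*Proof.* Let $s=r(\alpha',\beta')$, $x=r(\alpha,\gamma)$ and $y=r(\beta,\gamma)$. Then

$$I_\gamma(a,b)=c_{xy^*}^s=\frac{n_x}{n_s}c_{sy}^x\le\frac{k}{n_s}\,|\{\beta_1\in\alpha s: r(\beta_1,\gamma)=r(\beta,\gamma)\}|.$$

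Sum over $\gamma$. Each $\beta_1\ne\beta$ is counted at most $c$ times. The point $\beta$ lies in $\alpha s$ exactly when $a\sim b$, and is then counted $n$ times. In that case also $c^s_{xy^*}=|\alpha x\cap\beta y|$, and this intersection contains $\gamma$. This proves (a) and (b).

Part (c) follows from (a), (b) and

$$\sum_{b\sim a}\Big(\frac{k}{n_{r(\alpha,\beta)}}-1\Big)=\sum_sn_s(k-n_s)\le km\le\theta. \tag{1}$$

For (d), give the complex adjacency algebra the inner product $n^{-1}\operatorname{tr}(XY^*)$. The map $A_s\mapsto A'_s$ extends to a $*$-isomorphism $X\mapsto X'$. The sum $\sum_X\overline X\otimes X'$ over an orthonormal basis does not depend on the basis. For the basis $\{A_s/\sqrt{n_s}\}$ it equals
$$Y=\sum_s n_s^{-1}A_s\otimes A'_s .$$

The algebra also has an orthogonal basis of matrix units $E^\chi_{ij}$, with $(E^\chi_{ij})^*=E^\chi_{ji}$ and with norms depending only on $\chi$. So $Y$ is a positive combination of the matrices $P_\chi=\sum_{i,j}\overline{E^\chi_{ij}}\otimes(E^\chi_{ij})'$. Each $P_\chi$ is Hermitian and satisfies $P_\chi^2=\chi(1)P_\chi$. Hence $Y$ is positive semidefinite. By (1), $kY-A$ is a nonnegative symmetric matrix with row sums at most $\theta$. Its norm is therefore at most $\theta$, which proves (d).

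For (e), let $f$ be the corresponding isomorphism and write the vertex as $(\gamma,f(\gamma_1))$ with $\gamma_1\ne\gamma$. It is compatible with $(\alpha,f(\alpha))$ exactly when $r(\alpha,\gamma)=r(\alpha,\gamma_1)$. ∎

**Lemma 5.** *Let $\Lambda\ge3\mu$, and let $U$ contain no clique of size at least $\Lambda$.*

(a) *If $|U|\ge2\Lambda$, then $U$ contains at least $|U|^2/6$ ordered incompatible pairs.*

(b) $E(U)\le2\Lambda|U|+\sqrt{6\mu}\,|U|^{3/2}$.

*Proof.* (a) Consider the vertices of $U$ that are compatible with more than $2|U|/3$ members of $U$. Any two have more than $|U|/3\ge\mu$ common neighbours, so they form a clique. Thus there are at most $|U|/2$ of them. Each remaining vertex lies in at least $|U|/3$ incompatible pairs as the first member.

(b) Apply (a) to those sets $U\cap N(u)$ that have size at least $2\Lambda$. An incompatible pair lies in at most $\mu$ of these sets, so
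$$\sum_{u\in U}|U\cap N(u)|^2\le4\Lambda^2|U|+6\mu|U|^2 .$$
Now use Cauchy–Schwarz. ∎

## 3. Random sets with small intersections

We write $X\lesssim Y$ for $X=O(Y)$. The next lemma is an approximate statement in the spirit of Fisher's inequality and Deza's sunflower theorem [D].

**Lemma 6.** *Let $R$ be a random subset of a finite set, with $|R|\le k$. Put $\pi(p)=\Pr[p\in R]$ and $e=\mathbb E(|R_1\cap R_2|-1)_+$, where $R_1,R_2$ are independent copies of $R$. For every $\eta>0$,*

$$\sum_{p:\ \pi(p)\le\eta}\pi(p)^3\lesssim\eta^2+e\log k+\frac1k .$$

*Proof.* Let $\rho>0$ and $Z=\{p:\pi(p)\ge\rho\}$. We first show that

$$|Z|\le 2/\rho+8e/\rho^3. \tag{2}$$

We may assume $\rho|Z|\ge2$. Put $j(R)=|R\cap Z|$. Let $g(R)=j(R)^{-1/2}$ if $j(R)>0$, and $g(R)=0$ otherwise. The number $I=|R_1\cap R_2\cap Z|$ is at most $\sqrt{j(R_1)j(R_2)}$. Hence $(I-1)_+\ge g(R_1)g(R_2)I(I-1)$. Independence, Cauchy–Schwarz and Jensen's inequality give

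$$e\ \ge\sum_{\substack{p,q\in Z\\ p\ne q}}\big(\mathbb E[g(R)1_{p,q\in R}]\big)^2\ \ge\ \frac{\big(\mathbb E[\sqrt j\,(j-1)]\big)^2}{|Z|^2}\ \ge\ \frac{(\mathbb Ej-1)^3}{|Z|^2}\ \ge\ \frac{\rho^3|Z|}{8}.$$

Here we used $\sqrt j\,(j-1)\ge(j-1)_+^{3/2}$ for integers $j\ge0$, and $\mathbb Ej\ge\rho|Z|\ge2$. This proves (2).

We may assume $\eta\le1$. By (2), the points with $\rho<\pi(p)\le2\rho$ contribute at most $16\rho^2+64e$. Sum over $\rho=\eta/2,\eta/4,\dots$, stopping once $\rho\le1/k$. The remaining points contribute at most $k^{-2}\sum_p\pi(p)\le1/k$. ∎

For a nonempty vertex set $M$, put
$$e_\gamma(M)=|M|^{-2}\sum_{a,b\in M}(I_\gamma(a,b)-1)_+ .$$
This is the quantity $e$ of Lemma 6 for the circle, in the row of $\gamma$, of a uniformly random $a\in M$. By Lemma 4(c),

$$\sum_\gamma e_\gamma(M)\le\mu+n\theta/|M|. \tag{3}$$

**Standing assumptions for Sections 4 and 5.** Fix $\delta,\nu$ as in Theorem 1. Assume that $k$ is sufficiently large in terms of $\delta$ and $\nu$, that $m\le k^\nu$, and that $n\ge\max\{c,km\}k^{2-\delta}$. Put

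$$t=k^\delta,\quad \theta=\frac{nt}{k^2},\quad \mu=k\theta,\quad \varepsilon=\frac\mu n=\frac tk,\quad \tau=t\log k,\quad \Lambda=\tau^3\mu\log k .$$

Then $\theta\ge\max\{c,km\}$, so Section 2 applies. Note that

$$n/k=\mu/t,\qquad n\theta=\mu^2/t. \tag{4}$$

The symbol $o(\cdot)$ refers to $k\to\infty$, uniformly over all such schemes.

## 4. Large cliques extend

A clique gives a family of pairwise intersecting circles in each row, and we want these circles to have a common point. The obstruction is a family resembling the lines of a projective plane. We exclude it by counting its triangles in two ways.

**Lemma 7.** *Let $C$ be a clique with $|C|\ge\Lambda$, and let $e_\gamma(C)\le4\varepsilon$. Then some vertex in the row of $\gamma$ is compatible with all of $C$.*

*Proof.* Suppose not. For $a=(\alpha,\alpha')\in C$ put $x_a=r(\alpha,\gamma)$ and $R_a=\alpha'x_a$. Write $I(a,b)=|R_a\cap R_b|=I_\gamma(a,b)\ge1$.

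Each vertex of the row is incompatible with some member of $C$. By Lemma 4(a), each point of $\Omega'$ therefore lies in $R_a$ for at most $\mu$ members $a\in C$.

For any $B\subseteq C$ with $|B|\ge|C|/4$, put $\pi_B(p)=\Pr_{a\in B}[p\in R_a]$. Then

$$\max_p\pi_B(p)\le\frac{4\mu}{\Lambda}=o(\tau^{-3}),\qquad \sum_p\pi_B(p)^2=\mathbb E_{a,b\in B}I(a,b)\ge1,\qquad e_\gamma(B)\le64\varepsilon. \tag{5}$$

**Step 1: rich relations.** For $x\in S$, let $Q_x$ be the coefficient of $A_x$ in $A_xA_x^TA_x$. Thus

$$Q_x=\sum_{p\in\alpha'x}c_{x^*x}^{r(p,q)}\qquad\text{for all }\alpha'\in\Omega',\ q\in\alpha'x, \tag{6}$$

and $\|A_x^TA_x\|_F^2=nn_xQ_x$, where $\|\cdot\|_F$ is the Frobenius norm. If $n_s=k$, then

$$nk\,(c_{xy^*}^s)^2\le\|A_xA_y^T\|_F^2=\operatorname{tr}(A_x^TA_xA_y^TA_y)\le nk\sqrt{Q_xQ_y}. \tag{7}$$

Call $a\in C$ *rich* if $Q_{x_a}\ge(k/\tau)^2$. We claim that more than half of $C$ is rich.

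Otherwise let $B$ be the set of members that are not rich, so $|B|\ge|C|/2$. By (7), $I(a,b)<k/\tau$ for $a,b\in B$, unless the type of $(a,b)$ has valency less than $k$. For each $a$ there are at most $m$ such exceptional $b$. Since $k^2m\le\mu$,

$$\mathbb E_{a,b\in B}\,I(I-1)\le\frac k\tau\cdot64\varepsilon+\frac{k^2m}{|B|}=o(1).$$

Consider the matrix $P=\mathbb E_{a\in B}\,1_{R_a}1_{R_a}^T$. The sum of the squares of its off-diagonal entries is $\mathbb E\,I(I-1)=o(1)$. Its diagonal entries are $o(1)$ by (5). So its operator norm is $o(1)$.

On the other hand, $P\succeq\pi_B\pi_B^T$ in the semidefinite order, so its norm is at least $1$ by (5). This contradiction proves the claim.

From now on, let $B$ be the set of rich $a\in C$ with $\mathbb E_{b\in C}(I(a,b)-1)\le16\varepsilon$. By the claim and Markov's inequality, $|B|\ge|C|/4$. So (5) holds, and

$$\mathbb E_{b\in B}(I(a,b)-1)\le64\varepsilon\qquad\text{for every }a\in B. \tag{8}$$

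**Step 2: a lower bound for a weighted triangle count.** Put $\psi_a(s)=c^s_{x_a^*x_a}/k\in[0,1]$. Define a matrix on $\Omega'$ by $\Psi_a(p,q)=\psi_a(r(p,q))$ if $p,q\in R_a$, and $\Psi_a(p,q)=0$ otherwise.

This is a principal submatrix of $(A'_{x_a})^TA'_{x_a}/k$ padded with zeros, so it is positive semidefinite. By (6), $1_{R_a}$ is an eigenvector with eigenvalue $Q_{x_a}/k$. Since $|R_a|\le k$, it follows that $\Psi_a\succeq\tau^{-2}1_{R_a}1_{R_a}^T$ for $a\in B$. Hence $\Psi=\mathbb E_{a\in B}\Psi_a$ satisfies $\Psi\succeq\tau^{-2}\pi_B\pi_B^T$, and (5) gives

$$\operatorname{tr}\Psi^3\ge\tau^{-6}. \tag{9}$$

**Step 3: an upper bound.** Choose $a_1,a_2,a_3\in B$ independently and uniformly. Write $R_i=R_{a_i}$ and $I_{ij}=I(a_i,a_j)$. Then $\operatorname{tr}\Psi^3$ is the expectation of

$$\sum\Psi_{a_1}(p_1,p_2)\Psi_{a_2}(p_2,p_3)\Psi_{a_3}(p_3,p_1), \tag{10}$$

where the sum is over $p_1\in R_3\cap R_1$, $p_2\in R_1\cap R_2$ and $p_3\in R_2\cap R_3$. We split into three cases.

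*Case 1: some $I_{ij}\ge2$.* Then (10) is at most $I_{12}I_{23}I_{31}\le2(I_{12}I_{23}I_{31}-1)$. Expand the right side in the variables $I_{ij}-1\in[0,k]$. Each has expectation $O(\varepsilon)$. By (8), conditioning on the shared index, a product of two has expectation $O(\varepsilon^2)$. So this case contributes $O(\varepsilon+k\varepsilon^2)$.

*Case 2: all $I_{ij}=1$ and the three circles have a common point.* This contributes at most $\sum_p\pi_B(p)^3$. By Lemma 6 and (5), that is $o(\tau^{-6})+O(\varepsilon\log k)$.

*Case 3: all $I_{ij}=1$ and there is no common point.* Then (10) has one term, in which $p_1,p_2,p_3$ are distinct. Put $h(s)=\mathbb E_{a\in B}\psi_a(s)$. By independence, this case contributes at most

$$\sum h(s_1)h(s_2)h(s_3), \tag{11}$$

summed over the triples of irreflexive basis relations with $\operatorname{tr}(A_{s_1}A_{s_2}A_{s_3})>0$. We claim that

$$\sum_{s\ne1}n_sh(s)\le k,\qquad \sum_{s\ne1}n_sh(s)^2\le64\varepsilon. \tag{12}$$

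The first inequality follows from $\sum_sn_sc^s_{x^*x}=n_x^2$.

For the second, use the sets $\alpha x_a\subseteq\Omega$, which all contain $\gamma$. Put $\pi^0(\gamma_1)=\Pr_{a\in B}[\gamma_1\in\alpha x_a]$. By Lemma 4(b),
$$\sum_{\gamma_1\ne\gamma}\pi^0(\gamma_1)^2=e_\gamma(B)\le64\varepsilon .$$
The identity $n_sc^s_{x_a^*x_a}=n_{x_a}|\gamma s\cap\alpha x_a|$ gives $n_sh(s)\le\sum_{\gamma_1\in\gamma s}\pi^0(\gamma_1)$. By Cauchy–Schwarz, $n_sh(s)^2\le\sum_{\gamma_1\in\gamma s}\pi^0(\gamma_1)^2$. Summing over $s\ne1$ proves (12).

The matrix $H=\sum_{s\ne1}h(s)A_s$ is symmetric and nonnegative. By (12), its operator norm is at most $k$ and $\|H\|_F^2\le64n\varepsilon$. So $\operatorname{tr}H^3\le64nk\varepsilon$. Each number $\operatorname{tr}(A_{s_1}A_{s_2}A_{s_3})$ is a nonnegative integer multiple of each $nn_{s_i}$. Therefore the triples with some $n_{s_i}=k$ contribute at most $64\varepsilon$ to (11).

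Let $H_0$ be the part of $H$ formed by the relations of valency less than $k$. By Cauchy–Schwarz and (12), its row sums are at most $\sqrt{64m\varepsilon}$. So the remaining triples contribute at most $n^{-1}\operatorname{tr}H_0^3\lesssim\sqrt m\,\varepsilon^{3/2}$.

Adding the three cases gives

$$\operatorname{tr}\Psi^3\le o(\tau^{-6})+O\big(k^{\delta-1}\log k+k^{2\delta-1}+k^{(\nu+3\delta-3)/2}\big).$$

Since $8\delta<1$ and $\nu+15\delta<3$, the right side is $o(\tau^{-6})$. This contradicts (9). ∎

**Proposition 8.** *Every clique of size at least $\Lambda$ lies in a full clique.*

*Proof.* Let $C$ be a maximal clique with $|C|\ge\Lambda$. By (3) and (4), $\sum_\gamma e_\gamma(C)\le2\mu=2n\varepsilon$. So $e_\gamma(C)\le4\varepsilon$ for at least $n/2$ points $\gamma$. By Lemma 7 and maximality, $C$ meets each of these rows. Hence $|C|\ge n/2$.

Now let $\gamma$ be arbitrary and fix $a=(\alpha,\alpha')\in C$. By Lemma 4(b), the sum $\sum_{b\in C}(I_\gamma(a,b)-1)$ counts the pairs $(b,\gamma_1)$ with
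$$b=(\beta,\beta')\in C,\qquad\gamma_1\in\alpha r(\alpha,\gamma)\setminus\{\gamma\},\qquad r(\beta,\gamma_1)=r(\beta,\gamma).$$
There are at most $kc\le\mu$ such pairs. Thus $e_\gamma(C)\le\mu/|C|\le2\varepsilon$, and Lemma 7 shows that $C$ meets every row. ∎

## 5. There are few diamonds

For a nonempty vertex set $M$ and a vertex $z$, put $M_z=M\cap N(z)$ and $\pi_M(z)=|M_z|/|M|$. Then $\sum_z\pi_M(z)^3$ is the average number of common neighbours of an ordered triple from $M$.

**Lemma 9.** (a) *For every $\eta>0$,*
$$\sum_{z:\ \pi_M(z)\le\eta}\pi_M(z)^3\lesssim n\eta^2+\Big(\mu+\frac{n\theta}{|M|}\Big)\log k .$$

(b) *If $M\subseteq N(u,v)$ with $u\not\sim v$, and $|M|\ge\mu/\sqrt k$, then*
$$\sum_z\pi_M(z)^3\lesssim\mu\varepsilon^{-1/3}+\Lambda+\frac{n\theta}{|M|}\log k .$$

*Proof.* For (a), apply Lemma 6 in each row and add, using (3) and $n/k\le\mu$.

For (b), put $\eta=\varepsilon^{1/3}\ge k^{-1/3}$. Fix $\rho\ge\eta$ and let $W=\{z:\pi_M(z)\ge\rho\}$.

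We claim that $W$ contains no clique $K$ with $|K|\ge\Lambda$. By Proposition 8, such a clique would lie in a full clique $f$. One of $u,v$ lies outside $f$, so $|M\cap f|\le c$ by Lemma 4(e). Counting compatible pairs in $M\times K$, again by Lemma 4(e), gives $\rho|M||K|\le c|K|+c|M|$. Thus
$$\rho\le\theta/|M|+\theta/\Lambda\le2k^{-1/2},$$
which is false for large $k$. This proves the claim.

By Lemma 4(d), $A+\theta\,\mathrm{Id}$ is positive semidefinite. Apply Cauchy–Schwarz for this form to $1_M$ and $1_W$:

$$(\rho|M||W|)^2\le\big(E(M)+\theta|M|\big)\big(E(W)+\theta|W|\big).$$

The first factor on the right is at most $2|M|^2$. By Lemma 5(b), the second is $O(\Lambda|W|+\sqrt\mu\,|W|^{3/2})$. Therefore

$$|W|\lesssim\Lambda\rho^{-2}+\mu\rho^{-4}.$$

Summing over the values $\rho=\eta,2\eta,4\eta,\dots$ that are at most $1$, we get
$$\sum_{z:\ \pi_M(z)>\eta}\pi_M(z)^3\lesssim\Lambda+\mu/\eta .$$
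Add (a), and note that $n\eta^2=\mu/\eta=\mu\varepsilon^{-1/3}$ and $\mu\log k\le\Lambda$. ∎

A *diamond* is a quadruple $(u,v,a,b)$ with $u\not\sim v$, $a\sim b$ and $a,b\in N(u,v)$. Their number is $D=\sum_{u\not\sim v}E(N(u,v))$. For every scheme,

$$\sum_{u,v}|N(u,v)|=\sum_a|N(a)|^2\le k^2n^4. \tag{13}$$

**Proposition 10.** $D<kn^5/20$.

*Proof.* Suppose that $D\ge kn^5/20$. A *triangle* is an ordered triple of pairwise compatible vertices, with repetitions allowed. By Lemma 4(b) and (c), the total number of triangles is at most
$$n^2(kn^2+\mu kn+n\theta)\le2kn^4 .$$

Put

$$\omega=\sqrt{k/t^9},\qquad L=10^{-3}\sqrt{\frac{n^3}{k^2\mu}}=10^{-3}\mu\sqrt{k/t^3}=10^{-3}\omega t^3\mu .$$

Since $\delta<1/9$, the number $\omega$ is a positive power of $k$. Call a triangle *fat* if it has at least $L$ common neighbours. We will find a set with too many fat triangles for Lemma 9(b).

**Step 1: a set $N(u,v)$ with many fat triangles.** For $u\not\sim v$ with $M=N(u,v)$ nonempty, put $d=E(M)/|M|$, and let $T$ be the number of triangles in $M$. Call $(u,v)$ *dense* if $d\ge n/(40k)=\mu/(40t)$.

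By (13), the pairs that are not dense contribute at most $kn^5/40$ to $D$. Since $|M|\le\mu$,

$$\sum_{\text{dense}}d\ge\frac{kn^5}{40\mu},\qquad\text{and so}\qquad\sum_{\text{dense}}d^3\ge\frac{n^7}{40^3k\mu}.$$

The principal submatrix $A_M$ of $A$ has largest eigenvalue at least $d$ and least eigenvalue at least $-\theta$. Also $\operatorname{tr}A_M^2=|M|d$. For a dense pair, $\theta|M|\le\mu^2/k=o(d^2)$, so

$$T=\operatorname{tr}A_M^3\ge d^3-\theta|M|d\ge d^3/2 .$$

Hence $\sum_{\text{dense}}T\ge n^7/(128000\,k\mu)$.

A triangle that is not fat lies in $N(u,v)$ for fewer than $L^2$ pairs $(u,v)$. Such triangles contribute at most $2kn^4L^2=n^7/(500000\,k\mu)$ to this sum, which is less than half of it. So there is a dense pair for which at least half of the triangles in $M=N(u,v)$ are fat. Fix such a pair.

**Step 2: a subset in which a constant fraction of all triples are fat triangles.** Let $F_z$ be the number of fat triangles in $M_z$, and let $F=\sum_zF_z$. Then

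$$F\ge LT/2\ge Ld^3/4\gtrsim\omega\mu^4 .$$

The sum $\sum_z|M_z|^3$ counts the triples from $M$, each weighted by its number of common neighbours. Fat triangles contribute $F$. The other triangles contribute at most $LT/2\le F$. Triples containing an incompatible pair contribute at most $\mu|M|^3\le\mu^4\le F$. Therefore

$$\sum_z|M_z|^3\le3F. \tag{14}$$

Put $\sigma=\omega^{1/3}\mu\sqrt\varepsilon$. By Lemma 9(a) with $\eta=\sigma/|M|$, and by (4),

$$\sum_{z:\ |M_z|\le\sigma}|M_z|^3\lesssim n\sigma^2\mu+\mu^4\log k=(\omega^{2/3}+\log k)\mu^4=o(F).$$

So the vertices $z$ with $|M_z|>\sigma$ contribute at least $F/2$ to $\sum_zF_z$. By (14), one of them satisfies $F_z\ge|M_z|^3/6$.

**Step 3: the contradiction.** For this $z$, put $U=M_z$. Then $\sum_w\pi_U(w)^3\ge L/6$. Since $U\subseteq N(u,v)$ and $|U|>\sigma\ge\mu/\sqrt k$, Lemma 9(b) gives

$$L\lesssim\mu(k/t)^{1/3}+\Lambda+\frac{n\theta}{\sigma}\log k .$$

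After division by $L$, the three terms on the right are, up to constant factors,

$$(t^7/k)^{1/6},\qquad\omega^{-1}\log^4k,\qquad\omega^{-1/3}\log k .$$

All three tend to $0$, a contradiction. ∎

## 6. Proof of Theorem 1

We first show that $\theta\ge\max\{c,km\}$, $\mu=k\theta$ and $\Lambda$ can be chosen so that the following hold for every algebraic isomorphism from $\mathcal X$:

1. $3\mu\le\Lambda\le n/2$;
2. every clique of size at least $\Lambda$ lies in a full clique;
3. $D<kn^5/20$.

For $k\ge k_0(\delta,\nu)$ and $C_0\ge1$, take the parameters of Section 3. Condition 1 holds because $\Lambda/n=k^{4\delta-1}\log^4k\to0$. Conditions 2 and 3 are Propositions 8 and 10.

For $k<k_0$, the choice $C_0=100k_0^\delta$ gives $n\ge100k\mu$ with $\theta=\max\{c,km\}$. Put $\Lambda=2k\mu$, so condition 1 holds. By (13), $D\le\mu k^2n^4\le kn^5/100$, which gives condition 3. For condition 2, let $C$ be a maximal clique with $|C|\ge\Lambda$. In any row, a fixed circle of $C$ has at most $k$ points and meets all circles of $C$. So some vertex of the row is compatible with at least $|C|/k>\mu$ members of $C$. By Lemma 4(a) it is compatible with all of them. Hence $C$ meets every row and is full.

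**Separability.** There are $n^2k(n-m)$ ordered compatible pairs $(a,b)$ whose type has valency $k$. Suppose that such a pair lies in no full clique. By condition 2, $N(a,b)$ contains no clique of size at least $\Lambda$, since $a$ and $b$ could be added to it. As $|N(a,b)|\ge n\ge2\Lambda$, Lemma 5(a) shows that $(a,b)$ occurs in at least $n^2/6$ diamonds.

By condition 3, there are fewer than $0.3kn^3$ such pairs. A full clique contains $n^2$ ordered pairs, and $m\le\mu\le n/6$. So the number of full cliques exceeds

$$k(n-m)-0.3kn>kn/2 .$$

In particular a full clique exists, so $\mathcal X$ is separable.

**Schurity.** Take $\mathcal X'=\mathcal X$ and the identity algebraic isomorphism. The count above shows that $G=\operatorname{Aut}(\mathcal X)$ has order greater than $kn/2$.

Let $n_s=k$, and suppose that some $g\ne1$ in $G$ fixes a pair $(\alpha,\beta)\in s$. The full cliques of $1$ and $g$ both lie in $N((\alpha,\alpha),(\beta,\beta))$. They share at most $c$ vertices by Lemma 4(e). Lemma 4(b) then gives $2n-c\le n+\mu$, which is false. So every $G$-orbit on $s$ has size $|G|>|s|/2$, and $G$ is regular on $s$.

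Finally let $s\in S$ be arbitrary, and let $(\alpha,\beta),(\alpha_1,\beta_1)\in s$. Choose $\gamma$ so that $r(\alpha,\gamma)$ has valency $k$ and $r(\beta_2,\gamma)\ne r(\beta,\gamma)$ for all $\beta_2\in\alpha s\setminus\{\beta\}$. This excludes at most $m+kc<n$ points. With $x=r(\alpha,\gamma)$ and $y=r(\beta,\gamma)$, we have $c_{sy}^x=1$.

Since $c^s_{xy^*}>0$, there is a point $\gamma_1\in\alpha_1x\cap\beta_1y$. Some $g\in G$ maps $(\alpha,\gamma)$ to $(\alpha_1,\gamma_1)$. As $c_{sy}^x=1$, it maps $\beta$ to $\beta_1$. Hence $G$ is transitive on $s$. ∎

## 7. The corollaries and an example

*Proof of Corollary 2.* Here $m=1$ and $\max\{c,km\}=k$. Apply Theorem 1 with $\nu=0$ and $\max\{0,1/9-\epsilon\}<\delta<1/9$. The automorphism group is transitive, has order $nk>n$, and has trivial two-point stabilizers. So it is a Frobenius group. ∎

*Proof of Corollary 3.* Let $n$ and $k$ be the orders of the kernel and a complement of $G$. Every invariant subgroup of the kernel has order congruent to $1$ modulo $k$. So each index in a chain of such subgroups is at least $k+1$, and $d(G)=3$ gives $n\ge(k+1)^3$.

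Since $26/9<3$, Corollary 2 applies to every $G$-pseudofrobenius scheme once $n$ exceeds an absolute constant. Only finitely many Frobenius groups have a kernel of smaller order. ∎

**A family that is not saturated.** In [HKP], relations $x,y$ of valency $k$ are called adjacent if $|x^*y|=k$. Saturation means that any set of at most four such relations has a common neighbour.

Let $q\equiv1\pmod3$ be a prime power, and let $K\le\mathbb F_{q^3}^\times$ be the subgroup of order $k=3(q-1)$. Then $K\supset\mathbb F_q^\times$. Consider the cyclotomic scheme on $\mathbb F_{q^3}$ with relations
$$x_\xi=\{(\alpha,\beta):\beta-\alpha\in K\xi\}.$$
It is pseudocyclic of degree $n=q^3\sim k^3/27$. For large $q$, Corollary 2 shows that it is separable, while the inequality $n>3ck(k-1)$ fails.

To see that it is not saturated, fix $g\in K\setminus\mathbb F_q$. For $\xi\ne0$, the set $K\xi-K\xi$ contains the plane $\mathbb F_q\xi+\mathbb F_qg\xi$. Any two planes in a three-dimensional space share a nonzero vector. Hence for distinct cosets $K\xi$ and $K\zeta$ there are $\xi_i\in K\xi$ and $\zeta_i\in K\zeta$ with
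$$\xi_1-\xi_2=\zeta_1-\zeta_2\ne0 .$$
So $|K\zeta-K\xi|<k^2$, that is, $|x_\xi^*x_\zeta|<k$. No two distinct relations are adjacent, and the scheme is not saturated.
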